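\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\BB}{\mathcal B}
\newcommand{\UU}{\mathcal U}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}

\title{A parabolic saddle and perpetually bouncing universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed Friedmann universe filled with a massive scalar field can avoid the
big crunch by bouncing. In 1984 Page conjectured that the solutions which bounce
forever form a fractal set of positive dimension in the space of orbits. We
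prove this conjecture. In the three-dimensional phase space these solutions
fill a set of Hausdorff dimension at least two. This remains true if we
prescribe whether their past and future cycles are bounded, growing or
oscillatory.

We also show that arbitrarily small amounts of radiation can make such solutions
stable. The model with radiation has open sets of perpetually bouncing
solutions, with arbitrarily long inflation in every cycle, and it has Newhouse
domains. The proofs treat Minkowski space as a parabolic saddle. They adapt the
Shilnikov maps and the renormalization used by Garrido, Mart\'in and Paradela
in the restricted 3-body problem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A massive scalar field violates the strong energy condition when its potential
energy dominates. In the 1970s Parker and Fulling \cite{PF} and Starobinsky
\cite{Sta} noticed that this allows a contracting closed universe to turn
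around before it becomes singular. Hawking \cite{Haw} then described a sequence
of periodic solutions of the same model. On the basis of heuristic and
numerical arguments, Page \cite{Page} proposed that these belong to a much
larger set.

\begin{conj}[Page]\label{conj}
The closed Friedmann model with a minimally coupled massive scalar field has
uncountably many aperiodic solutions that bounce forever. They form a set of
positive Hausdorff dimension in the space of orbits.
\end{conj}

Our first two results, Theorems~\ref{thm:symb} and~\ref{thm:dim}, prove this
conjecture and give the explicit lower bound $1$ for the dimension in the
two-dimensional space of orbits. Perpetually bouncing solutions are usually
expected to have measure zero (see \cite{Page,HP}). Our third result,
Theorem~\ref{thm:rad}, shows that this expectation fails once radiation is
allowed, however little of it.

\subsection{The model as an area preserving map}
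Consider the metric $-dt^2+a(t)^2g_{S^3}$ and a scalar field $\vp(t)$. We use
units in which the mass of the field and $4\pi G/3$ are equal to one, and write
\[
v=\dot\vp,\qquad H=\dot a/a,\qquad k=a^{-2}.
\]
In the presence of radiation, the Einstein equations are
\begin{equation}\label{eq:main}
\dot v=-\vp-3Hv,\qquad \dot H=k-3v^2-2Rk^2,\qquad H^2+k=\vp^2+v^2+Rk^2 .
\end{equation}
The amount of radiation $R\ge0$ is a first integral. The phase space, with
coordinates $(a,\dot a,\vp,v)$, is thus foliated by three-dimensional levels
$\PP_R$. Page's model is $\PP_0$. The system comes from the Lagrangian
$\frac12\big(-a\dot a^2+a-R/a+a^3(v^2-\vp^2)\big)$ at zero energy, so the
Poincar\'e maps in $\PP_R$ preserve
\[
\omega=d(a^3v)\wedge d\vp-d(a\dot a)\wedge da .
\]
The equations are invariant under $(\vp,v)\mapsto(-\vp,-v)$, and they are
reversible under $\rho(a,\dot a,\vp,v)=(a,-\dot a,\vp,-v)$.

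A \emph{bounce} is a local minimum of $a$ at which $|\vp|>1$. The second
condition discards the tiny ripples of $a$ near the moment of maximal
expansion. A \emph{cycle} is the time between two consecutive bounces. A
solution is \emph{perpetually bouncing} if it is defined for all $t\in\R$ and
has bounces at arbitrarily large positive and negative times. We study the
return map to the section $\BB=\{\dot a=0,\ \vp>1\}$, modulo the sign of the
field.

\subsection{A degenerate equilibrium at infinity}
For $R=0$ we can eliminate $k=\vp^2+v^2-H^2$ and obtain
\[
\dot\vp=v,\qquad \dot v=-\vp-3Hv,\qquad \dot H=\vp^2-2v^2-H^2 .
\]
The origin $O$ represents Minkowski space and lies at $a=\infty$. Its
eigenvalues are $0$ and $\pm i$, so it is not hyperbolic. It nevertheless
behaves like a saddle. The flat expanding solutions ($k=0$, $H>0$) tend to it,
and the flat contracting ones emanate from it. A closed universe which
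approaches $O$ with small curvature $k$ stays nearby for a time of order
$k^{-3/2}$. The same law governs the passage near parabolic infinity in the
3-body problem.

\begin{thm}\label{thm:symb}
Let $R=0$. There is $n_*$ with the following property. For every sequence
$(n_j)_{j\in\Z}$ of integers such that
\begin{equation}\label{eq:adm}
n_j\ge n_*,\qquad 1/2\le n_{j+1}/n_j\le2,
\end{equation}
there is a perpetually bouncing solution whose $j$-th cycle contains exactly
$n_j$ zeros of $\vp$. In that cycle $\max a=(1+o(1))n_j$, and at its two ends
\[
|\vp|=(1+o(1))\sqrt{\tfrac29\ln n_j},\qquad a=(1+o(1))/|\vp| .
\]
Here $o(1)\to0$ uniformly as $n_j\to\infty$. The solution is periodic if and
only if the sequence is.
\end{thm}

By analogy with Chazy's classification of final motions, we call a perpetually
bouncing solution \emph{bounded} ($B^+$) if the maxima of $a$ over its future
cycles are bounded. We call it \emph{growing} ($G^+$) if these maxima tend to
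infinity, and \emph{oscillatory} ($OS^+$) otherwise. The classes $B^-$, $G^-$
and $OS^-$ refer to the past.

\begin{thm}\label{thm:dim}
Let $R=0$. For all $X,Y\in\{B,G,OS\}$, the aperiodic solutions in
$X^-\cap Y^+$ fill a subset of $\PP_0$ of Hausdorff dimension at least $2$.
Their bounces form a subset of $\BB$ of Hausdorff dimension at least $1$. In
particular, Conjecture~\ref{conj} is true.
\end{thm}

\subsection{Stable universes and Newhouse domains}
An elliptic periodic point of an area preserving map is called \emph{generic}
if it has no resonance of order at most four and its first Birkhoff coefficient
is not zero.

\begin{thm}\label{thm:rad}
Let $R_0>0$.
\begin{enumerate}
\item The region $\{0<R<R_0\}$ of the phase space contains a nonempty open set
of perpetually bouncing solutions. In each of their cycles
$\ln\max a=(9+o(1))/(8R)$, where $o(1)\to0$ as $R_0\to0$.
\item There are a nonempty open set $\mathcal N\subset(0,R_0)$ and a residual
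subset of $\mathcal N$ such that, for $R$ in this subset, the return map has
infinitely many generic elliptic periodic orbits and the perpetually bouncing
solutions fill a subset of $\PP_R$ of Hausdorff dimension $3$.
\end{enumerate}
\end{thm}

\begin{rem}
Stability is meant within the class of homogeneous and isotropic solutions. We
do not know whether the perpetually bouncing set has measure zero on the level
$R=0$ itself.
\end{rem}

\subsection{Relation with earlier work}
Numerical evidence for Conjecture~\ref{conj} was given by Cornish and Shellard
\cite{CS} and by Kamenshchik, Khalatnikov and Toporensky \cite{KKT}. The effect
of ordinary matter was explored in \cite{KKST}. The rigorous results we know of
concern the flat model \cite{Ren,AU} or the absence of meromorphic first
integrals \cite{MPSS}. We know of no earlier proof of the conjecture, nor of a
statement like Theorem~\ref{thm:rad}. The physical description of a long cycle,
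as slow-roll inflation followed by a dust-like era, is classical
\cite{Sta,BGKZ}.

Our method comes from the work of Garrido, Mart\'in and Paradela \cite{GMP} on
the restricted 3-body problem, which continues that of Alekseev and Moser
\cite{Mos}. They describe orbits near a parabolic saddle by Shilnikov maps
\cite{Shi}, for which the duration of the passage is prescribed. They estimate
these maps on complex domains, and then renormalize the return map to the
H\'enon family, as Mora and Romero \cite{MR} did for hyperbolic saddles. We
follow this plan.

Two things are different here. First, $O$ has no homoclinic orbits, because a
flat universe cannot bounce. The homoclinic excursion is replaced by a long
detour through large values of $\vp$. Second, the fold which produces the
H\'enon map has another origin: radiation can hold the universe near the
Einstein static solution while the field loses height. The contraction argument
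for Theorem~\ref{thm:symb} is in the spirit of the anti-integrable limit of
\cite{AA}.

\subsection{Organization of the article}
Section~\ref{sec:outline} states five propositions and deduces the three
theorems from them. The propositions are proved in the remaining sections.
These treat inflation (Section~\ref{sec:infl}), the passage near $O$
(Section~\ref{sec:shil}), the bounce (Section~\ref{sec:bounce}) and the
renormalization (Section~\ref{sec:ren}).

\section{Outline of the proof}\label{sec:outline}

We follow a solution from a bounce to the middle of the next cycle, and obtain
the second half of the cycle by reversibility.

Throughout, we allow complex initial data and continue solutions along complex
paths, carrying $\ln a$ as a variable. For real data these paths follow the
real solution forward in time. The maps we construct are therefore holomorphic
extensions of real Poincar\'e maps, and they do not depend on auxiliary
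choices. Estimates for derivatives always come from Cauchy's inequalities.

\subsection{Inflation}
Put $x=v/H$. At large $\vp$, an expanding state is described by $(\vp,x,k)$.

\begin{prop}\label{prop:infl}
There are $\delta_0>0$ and $x_\infty\in\R$ with the following property. Let
$\Phi$ be large and let $(\vp,x,k,R)\in\C^4$ satisfy
\[
|\vp-\Phi|\le2,\qquad \delta:=|x|+|k/\vp^2|\le\delta_0,\qquad |R|\le\Phi^{-2}.
\]
Then the expanding solution with these data can be continued to $\{\vp=10\}$,
and it depends holomorphically on the data. Along the way $\ln a$ increases by
\[
\tfrac32\vp^2+\mathcal E(\vp,x,k,R),\qquad \mathcal E=O(\delta\Phi+\ln\Phi).
\]
The final value of $(x,k)$ tends to $(x_\infty,0)$ uniformly as
$\Phi\to\infty$. For real data, $H>0$ and $\vp\ge10$ along the way.
\end{prop}

\subsection{The Shilnikov maps at $O$}
Write $\vp=r\cos\theta$ and $v=-r\sin\theta$, where $\theta$ is continuous and
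lies in $(-\pi/2,\pi/2)$ at the start. Then
\begin{equation}\label{eq:theta}
\dot\theta=1-3H\sin\theta\cos\theta .
\end{equation}
We measure the duration of the passage near $O$ by this phase. The $n$-th
\emph{Shilnikov map} $S_n$ assigns to an initial state the value of
\[
(q,p)=\Big(\frac{a^2}{2n^2},\ \dot a\Big)\qquad\text{at }\theta=\frac{\pi n}2 .
\]
Its limit is expressed through the cycloid $A(s;\ell)$, defined by
\[
A_s^2=e^\ell/A-1,\qquad A_{ss}=-e^\ell/(2A^2),\qquad A(0;\ell)=0 .
\]
We have $A(s;\ell)=e^\ell A(se^{-\ell};0)$. The function $A(\cdot\,;0)$ is
positive on $(0,\pi)$ and takes its maximum value $1$ at $\pi/2$. Set
$Q(\ell)=\frac12A(\frac\pi2;\ell)^2$ and $P(\ell)=A_s(\frac\pi2;\ell)$. Then
\begin{equation}\label{eq:QP}
P(0)=0,\qquad P'(0)=\pi/4,\qquad Q'(0)=1 .
\end{equation}

\begin{prop}\label{prop:shil}
There are $c_*\in\R$ and $\ell_0>0$ with the following property. For an
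expanding complex state on $\{\vp=10\}$ put $m=3\ln a+c_*$. If $n$ is large,
$x$ is close to $x_\infty$, $|m-\ln n|\le\ell_0$ and $|R|\le1$, then $S_n$ is
defined and holomorphic. Moreover,
\begin{equation}\label{eq:shil}
S_n=(Q,P)(m-\ln n)+o(1)
\end{equation}
uniformly as $n\to\infty$ and $x\to x_\infty$.

For real data, at every moment of the passage either $H>0$ or $|\vp|<1$. The
passage lasts longer than $1$. If in addition $m-\ln n\to0$, then
$\max a=(1+o(1))n$ during the passage.
\end{prop}

Suppose that the solution through $z\in\BB$ enters the domain of
Proposition~\ref{prop:infl}. We then write $m(z)$ and $S_n(z)$ for the
corresponding values. At $\theta=\pi n/2$ one of $\vp$ and $v$ vanishes
identically, so there $\omega=a\,da\wedge d\dot a$. Hence, for fixed $R$,
\begin{equation}\label{eq:area}
n^2\,S_n^*(dq\wedge dp)=\omega|_\BB=d(a^3v)\wedge d\vp .
\end{equation}
The next lemma joins two half cycles. It applies to the real points of $\BB$
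considered in Propositions~\ref{prop:b0} and~\ref{prop:fold} below. Let
$\iota(q,p)=(q,-p)$.

\begin{lem}\label{lem:glue}
If $S_n(z)=\iota S_n(\rho z')$, then the next bounce of the solution through
$z$ is $z'$, up to the sign of the field. The cycle between them contains $n$
zeros of $\vp$.
\end{lem}

\begin{proof}
A state with $\theta=\pi n/2$ is determined by $(q,p)$, because the constraint
gives $r$. Apply $\rho$ to the half cycle starting at $\rho z'$, and also change
the sign of the field if $n$ is odd. The result is a piece of solution which
starts at the state $\iota S_n(\rho z')$ and ends at $z'$, up to that sign.

In the interior of each half cycle we have $H\ne0$ or $|\vp|<1$, so there is no
other bounce. The phase runs from $(-\pi/2,\pi/2)$ to $\pi n+(-\pi/2,\pi/2)$.
By \eqref{eq:theta} it crosses each level in $\pi/2+\pi\Z$ at most once.
\end{proof}

\subsection{The bounce}
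For $R=0$ we use on $\BB$ the coordinates $\vp$ and $u=v/\vp$.

\begin{prop}\label{prop:b0}
Let $R=0$. There are $u_0>0$ and an odd holomorphic function $F$, with
$F'(0)=\pi/4$, such that the following holds. For $|u|\le u_0$,
$|\operatorname{Im}\vp|\le1$ and $\operatorname{Re}\vp$ large, the solution
through $(\vp,u)$ enters the domain of Proposition~\ref{prop:infl}. Moreover,
\[
m(\vp,u)=\tfrac92\big(\vp+F(u)\big)^2+o(|\vp|)
\qquad\text{as }\operatorname{Re}\vp\to\infty .
\]
For real data, $H>0$ and $\vp>10$ from the bounce until the entrance.
\end{prop}

With radiation, $m$ has a fold. Let $\Phi$ be large, and put
\[
L=\ln\Phi,\qquad R=\frac1{4\lambda^2},\qquad \eps=\frac1\lambda,\qquad
|\lambda-\Phi|\le1 .
\]
We parametrize a piece of $\BB$ by $(X,u)$, where now
\begin{equation}\label{eq:Xu}
a^2=\tfrac12\eps^2\big(1+\eps\sqrt L\,X\big),\qquad v=u,
\end{equation}
and $\vp$ is given by the constraint. In these coordinates
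$\rho(X,u)=(X,-u)$.

\begin{prop}\label{prop:fold}
For complex $|X-\frac12|\le\frac14$, $|u|\le1$ and $|\lambda-\Phi|\le1$, the
solution through $(X,u)$ enters the domain of Proposition~\ref{prop:infl}.
Moreover,
\[
m=m_0(\lambda)+L\Big(\tfrac92(u-X^2)+\tfrac94\ln 2X\Big)+O(\ln L),
\qquad m_0(\lambda)=\tfrac92\lambda^2+O(L^2),
\]
and $\omega|_\BB=c_\Phi X(1+o(1))\,dX\wedge du$, where
$c_\Phi=2^{-3/2}\Phi^{-4}L$. For real data, $H>0$ and $\vp>10$ from the bounce
until the entrance.
\end{prop}

\subsection{Renormalization near the fold}
The conservative H\'enon family is
\[
\mathtt H_c(Z,Z')=(Z',\,c-Z-Z'^2).
\]

\begin{prop}\label{prop:ren}
For every large $\Phi$ there are an integer $n$ with
$\ln n=\frac92\Phi^2+O(L^2)$, a real-analytic reparametrization
$c\mapsto R(c)$, and $c$-dependent real-analytic coordinates on a piece of
$\BB$, with the following property. On any given compact subset of $\C^3$, the
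return map in these coordinates converges to $\mathtt H_c$ as $\Phi\to\infty$,
uniformly in $(Z,Z',c)$. On such a set $R(c)=(1+o(1))/(4\Phi^2)$, and
$\max a=(1+o(1))n$ in every real cycle.
\end{prop}

\subsection{Proof of Theorem~\ref{thm:symb}}
Put $m^\pm(\vp,u)=m(\vp,\pm u)$. Given a large number $M$, choose $\Phi$ real
with $m(\Phi,0)=M$. By Proposition~\ref{prop:b0},
\[
m^\pm\Big(\Phi+\frac{\xi}{9\Phi},\ \frac{\upsilon}{9\Phi}\Big)-M
\longrightarrow\xi\pm\frac\pi4\upsilon
\]
uniformly on bounded subsets of $\C^2$. So $(m^+,m^-)$ are holomorphic
coordinates on a piece of $\BB$ in which they range over $|m^\pm-M|\le3$.
These charts are compatible for different $M$, and $\rho$ swaps the two
coordinates. On $\BB$ we have $a=\vp^{-1}(1+u^2)^{-1/2}$, and therefore
\begin{equation}\label{eq:dens}
\omega|_\BB=\vp^{-2}(1-2u^2)(1+u^2)^{-5/2}\,du\wedge d\vp .
\end{equation}
Its density with respect to $dm^+\wedge dm^-$ is comparable in absolute value
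to $\vp^{-4}$, that is, to $M^{-2}$.

Write $S_n(\alpha,\beta)$ for the value of $S_n$ at the point with
$(m^+,m^-)=(\alpha,\beta)$. Fix a small $\ell_1<\min\{\ell_0,1-\ln2\}$. By
\eqref{eq:shil}, on the real box
\[
D_n=\{|\alpha-\ln n|\le\ell_1,\ |\beta-\ln n|\le1\}
\]
the map $S_n$ differs from $(Q,P)(\alpha-\ln n)$ by $o(1)$ in the $C^1$ norm.

We look for bounces $z_j=(\alpha_j,\beta_{j-1})$, where $\alpha_j$ and
$\beta_j$ lie in $[\ln n_j-\ell_1,\ln n_j+\ell_1]$. By Lemma~\ref{lem:glue},
it suffices to solve
\begin{equation}\label{eq:orbit}
S_{n_j}(\alpha_j,\beta_{j-1})=\iota S_{n_j}(\beta_j,\alpha_{j+1}),\qquad j\in\Z .
\end{equation}
All the arguments lie in $D_{n_j}$, by \eqref{eq:adm}.

The limit system is $Q(\ell)=Q(\ell')$, $P(\ell)=-P(\ell')$. By \eqref{eq:QP}
it has a nondegenerate zero at the origin, and for small $\ell_1$ it has no
other zero with $|\ell|,|\ell'|\le\ell_1$. So for large $n_*$ the $j$-th
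equation is equivalent to
\[
(\alpha_j,\beta_j)=\Psi_{n_j}(\beta_{j-1},\alpha_{j+1}),
\]
where $\Psi_n$ differs from the constant $(\ln n,\ln n)$ by $o(1)$ in the $C^1$
norm. These equations define a contraction of the product of the intervals,
with the supremum distance. Its fixed point solves \eqref{eq:orbit}.

Each cycle lasts longer than $1$, so the solution exists for all time. The
asymptotic formulas follow from $\alpha_j,\beta_j=\ln n_j+o(1)$ and
Propositions~\ref{prop:shil} and~\ref{prop:b0}. A periodic sequence gives a
periodic solution because the fixed point is unique. The converse holds because
the solution determines the sequence. \qed

The contraction also shows that $z_0$ depends continuously on $(n_j)$ in the
product topology.

\subsection{Proof of Theorem~\ref{thm:dim}}
We measure distances in the coordinates $(m^+,m^-)$, and first bound the
expansion of the return map.

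By \eqref{eq:area} and \eqref{eq:dens}, the Jacobian of $S_n$ on $D_n$ is
comparable in absolute value to $(n\ln n)^{-2}$. Since $\partial_\alpha p$ is
bounded below, $(p,\beta)$ are coordinates on a part of $D_n$ of the form
$\{|p|\le p_0,\ |\beta-\ln n|\le1\}$, with $p_0$ independent of $n$. This
rectangle contains the points that occur in \eqref{eq:orbit}. In it,
$\partial_pq$ is bounded, while $\partial_\beta q$ has constant sign and size
$(n\ln n)^{-2}$. Thus $S_n$ is Lipschitz there with a uniform constant, and its
inverse is Lipschitz with constant $O((n\ln n)^2)$. If two sequences have the
same entry $n_j$, then \eqref{eq:orbit} gives
\begin{equation}\label{eq:lip}
|z_{j+1}-z_{j+1}'|\le C(n_j\ln n_j)^2\,|z_j-z_j'| .
\end{equation}

For each $n$, the points $z_0$ of all sequences with $n_0=n$ form a compact
set. These sets are pairwise disjoint. Let $d(K)>0$ be the least distance
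between two of them with $n\le2K$.

Fix $\epsilon>0$ and let $K$ be large. Choose integers $K_j\ge K$ such that
\[
K_j=K\ \ (|j|\le1),\qquad |K_{j+1}-K_j|\le1,\qquad
d(K_j)\ge2^{1-|j|}d(K)\ \ (j\ne0).
\]
The last condition only requires $K_j$ to grow slowly. On each side we can
therefore make $K_j$ constant, or tend to infinity, or be unbounded while
returning to $K$ infinitely often. Take the $n_j$ independent and uniformly
distributed among the integers of $[K_j,3K_j/2]$. Then \eqref{eq:adm} holds,
and all the resulting solutions belong to the prescribed class $X^-\cap Y^+$.

For large $K$, the factor in \eqref{eq:lip} is at most $\frac12K_j^{2+\epsilon}$.
If two sequences agree at $0,\dots,j-1$ and differ at $j\ge0$, it follows that
\[
|z_0-z_0'|\ \ge\ \varrho_j:=d(K)\prod_{0\le i<j}K_i^{-2-\epsilon}.
\]
Suppose that $|z_0-z_0'|<\varrho$, where $\varrho_{J+1}<\varrho\le\varrho_J$.
Then the sequences agree at $0,\dots,J$. For a given first sequence, this event
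has probability at most
\[
\prod_{0\le i\le J}\frac2{K_i}\le\prod_{0\le i\le J}K_i^{\epsilon-1}
\le\Big(\frac{\varrho}{d(K)}\Big)^{\frac{1-\epsilon}{2+\epsilon}} .
\]
By reversibility the same bound holds for the negative indices, which are
independent of the others. So the law of $z_0$ gives mass
$O(\varrho^{2(1-\epsilon)/(2+\epsilon)})$ to every ball of radius $\varrho$.

The periodic sequences are countable and carry no mass. By the mass
distribution principle \cite{Fal}, the aperiodic bounces in $X^-\cap Y^+$ have
dimension at least $2(1-\epsilon)/(2+\epsilon)$. Now let $\epsilon\to0$. The
flow is transverse to $\BB$ at these points, so the flow direction adds one to
the dimension. \qed

\subsection{Proof of Theorem~\ref{thm:rad}}
We use three known facts.
\begin{itemize}
\item[(a)] For all but finitely many $c\in(-1,3)$, the map $\mathtt H_c$ has a
generic elliptic fixed point (see \cite{MR}). By Moser's twist theorem
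\cite{Mos}, such a point is surrounded by invariant curves which persist under
small area preserving perturbations.
\item[(b)] For some $c$, a periodic saddle of $\mathtt H_c$ has a quadratic
homoclinic tangency which unfolds generically (Duarte \cite{Dua}).
\item[(c)] If a smooth family of area preserving maps generically unfolds a
quadratic homoclinic tangency, then there is a nonempty open set of nearby
parameters with the following property. For a residual subset of it, the map
has infinitely many generic elliptic periodic orbits and has hyperbolic sets of
dimension arbitrarily close to $2$ (Gorodetski \cite{Gor}). These objects lie
near the saddle and the orbit of tangency.
\end{itemize}
The convergence in Proposition~\ref{prop:ren} holds on complex domains, hence
in every $C^r$ norm, including derivatives with respect to $c$. Fix $\Phi$
large enough. Then (a) and (b) hold for the return map. Every orbit which stays
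in the domain of renormalization gives a perpetually bouncing solution.

By (a), there are a disc and an interval of values of $c$ such that every orbit
starting in the disc stays inside an invariant curve. The disc, the interval
and the time parametrize an open subset of the phase space. On it
$\ln\max a=\frac92\Phi^2(1+o(1))=(9+o(1))/(8R)$, which proves (1). Statement
(2) follows from (b) and (c), after adding the flow direction. \qed

\section{The inflationary phase}\label{sec:infl}

We prove Proposition~\ref{prop:infl}. Put $\sigma=(k-Rk^2)/\vp^2$ and
$\tilde\sigma=(k-2Rk^2)/\vp^2$. The constraint reads
$H^2=\vp^2(1-\sigma)/(1-x^2)$. With $N=\ln a$ as time, \eqref{eq:main} becomes
\begin{equation}\label{eq:x}
\frac{d\vp}{dN}=x,\qquad
\frac{dx}{dN}=-(1-x^2)\Big(3x+\frac1\vp+E\Big),\qquad
E=\frac{\sigma/\vp+\tilde\sigma x}{1-\sigma}.
\end{equation}
Below, $\operatorname{Re}N$ increases, so $|k|$ decreases and
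$|Rk|\le2\delta_0$. Hence $E=O\big(|k/\vp^2|(|x|+|1/\vp|)\big)$.

\subsection{The transient}
Let $N$ increase by a real amount $\tau\in[0,10\ln\Phi]$, and put
$\zeta=x+1/(3\vp)$. As long as $|\vp-\Phi|\le3$ and $x$ is small, \eqref{eq:x}
gives
\[
\frac{d|\zeta|}{d\tau}\le-2|\zeta|+\frac1{8\Phi^3}
+\frac{C\delta}{\Phi}e^{-2\tau}.
\]
Therefore $|\zeta|\le C(\delta+\Phi^{-1})e^{-\tau}+\Phi^{-3}/16$, and $\vp$
changes by $O(\delta+\Phi^{-1}\ln\Phi)$. For small $\delta_0$ the two
assumptions thus hold on the whole interval. During this stage $N$ and $\vp^2$
change by $O(\delta\Phi+\ln\Phi)$. At its end, $w:=3\vp x+1$ and $k$ satisfy
\begin{equation}\label{eq:w}
|w|\le|\vp|^{-2},\qquad |k|\le\Phi^{-10}.
\end{equation}

\subsection{Slow roll}
We now use $\vp$ as the independent variable. It moves along a segment to
$\Phi-30$ and then along the real axis to $10$. The equations are
\begin{equation}\label{eq:slow}
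\frac{dN}{d\vp}=-\frac{3\vp}{1-w},\qquad
\frac{dw}{d\vp}=\frac{w-1}{\vp}+\frac{9\vp(1-x^2)}{1-w}\,w
+O\Big(\frac{|k|}{|\vp|}\Big),
\end{equation}
with $x=(w-1)/(3\vp)$. The path makes an angle smaller than $1/9$ with the
negative real direction. While \eqref{eq:w} holds, $\operatorname{Re}N$
increases, and the derivative of $|w|$ with respect to arc length is at most
$-8|\vp||w|+2/|\vp|$. This is negative when $|w|=|\vp|^{-2}$, whereas
$|\vp|^{-2}$ increases along the path. So \eqref{eq:w} persists. Integrating
the first equation in \eqref{eq:slow}, we find that $N$ increases by
$\frac32\vp^2+O(\ln\Phi)$, where $\vp$ is the value at the start of this stage.
This proves the estimate for $\mathcal E$.

It remains to find $x_\infty$. Compare two solutions, with parameters
$\Phi\le\Phi'$, on the real interval $[10,\Phi-30]$. On the disc
$|w|\le\vp^{-2}$, the $w$-derivative of the explicit part of the second
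equation in \eqref{eq:slow} has real part at least $8\vp$. The difference
$\Delta w$ of the two solutions therefore satisfies
\[
-\frac{d|\Delta w|}{d\vp}\le-8\vp|\Delta w|+C\Phi^{-10}.
\]
Hence $\Delta w(10)\to0$ as $\Phi\to\infty$. By Cauchy's criterion, $w(10)$ has
a limit, uniformly in the data. The limit is real, since real data are allowed.
\qed

\section{Construction of the Shilnikov maps}\label{sec:shil}

We prove Proposition~\ref{prop:shil}.

\subsection{Normal form coordinates}
Two corrections remove the leading oscillations near $O$. Set
\[
I=a^3(r^2+3H\vp v)=a^3r^2\dot\theta,\qquad b=a\,e^{3\vp^2/4}.
\]
A direct computation from \eqref{eq:main} gives $\dot b=b(H+\frac32\vp v)$ and
\begin{align}
\dot I&=3a^3\dot H\vp v,\label{eq:I}\\
\dot b^2&=b^2\big(r^2+3H\vp v+\tfrac94\vp^2v^2\big)-b^2(k-Rk^2),\label{eq:b1}\\
\ddot b&=b\big(-\tfrac12(r^2+3H\vp v)+\tfrac94\vp^2v^2-Rk^2\big).\label{eq:b2}
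\end{align}
By \eqref{eq:I}, $d\ln I/d\theta=O(|\dot H|)$ when $H$ is small and $\theta$ is
real. Up to small errors, \eqref{eq:b1} and \eqref{eq:b2} describe the radial
Kepler problem with mass proportional to $I$.

Let $\Gamma$ be the flat expanding solution ($k=0$) through $\vp=10$,
$x=x_\infty$. On it $H=r>0$ and $\dot H=-3v^2$, so it tends to $O$ by LaSalle's
principle. Normalize its scale factor by $a=1$ at the starting point. Since
$\dot H$ is integrable, $I$ tends along $\Gamma$ to a positive limit. We denote
this limit by $e^{c_*}$. At the point of $\Gamma$ where $H$ equals a small
number $\eta$, we have $I=e^{c_*}(1+O(\eta))$. Let $\theta_0$ be the phase at
that point.

\subsection{Comparison with the cycloid}
Fix a small $\eta$ and put $\ell=m-\ln n$. As $n\to\infty$ and $x\to x_\infty$,
the initial value of $(\vp,v,H,k)$ tends to that of $\Gamma$. So the solution
reaches the phase $\theta_0$, at a complex time close to the corresponding time
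on $\Gamma$. At that moment
\[
r,H=\eta+o(1),\qquad k=o(1),\qquad I=ne^\ell(1+O(\eta)).
\]
From then on we use the real independent variable
\[
s=\frac1n\Big(\theta-\theta_0+\frac2{3\eta}\Big),\qquad
s_0:=\frac2{3\eta n}\le s\le2 .
\]
Let $K$ be a large constant, chosen before $\eta$. We argue on the largest
interval starting at $s_0$ on which
\begin{equation}\label{eq:boot}
|r|,|H|\le\frac K{ns},\qquad |k|\le\eta .
\end{equation}
The constants in $O(\eta)$ may depend on $K$.

On this interval $k(1-Rk)=r^2-H^2$ gives $\dot H=O((ns)^{-2})$. Thus
$\int|\dot H|\,d\theta=O(\eta)$, and
\[
I=ne^\ell(1+O(\eta)),\qquad \dot\theta=1+O(\eta).
\]
In the variables $\beta=b/n$ and $\gamma=\dot b$, equations \eqref{eq:b1} and
\eqref{eq:b2} become
\begin{equation}\label{eq:kepler}
\frac{d\beta}{ds}=\gamma(1+O(\eta)),\quad
\gamma^2=\frac{e^\ell(1+O(\eta))}{\beta}-1+O(\eta),\quad
\frac{d\gamma}{ds}=-\frac{e^\ell(1+O(\eta))}{2\beta^2}.
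\end{equation}
In the last equation we used that $Rk^2b^3/I=O(|nb|^{-1})$ is small.

For $s\le1/10$ we use the first two equations. The function $y=\beta^{3/2}$
satisfies
\[
\frac{dy}{ds}=\tfrac32\sqrt{e^\ell-y^{2/3}}+O(\eta),\qquad
y(s_0)=\tfrac32e^{\ell/2}s_0(1+O(\eta)).
\]
The function $A(s;\ell)^{3/2}$ solves the same equation without the error term.
It satisfies the same estimate at $s_0$. Take $\ell_0$ small. In the region
$|yA^{-3/2}-1|\le1/2$, the square root has Lipschitz constant $O(s^{-1/3})$ in
$y$, and this is integrable at $0$. Gronwall's inequality gives
$y=A^{3/2}+O(\eta s)$. In particular $(\beta,\gamma)=(A,A_s)+O(\eta)$ at
$s=1/10$.

For $1/10\le s\le2$ we use the first and third equations in \eqref{eq:kepler}.
Here $A$ stays away from zero, so this is a regular perturbation problem. We
obtain
\begin{equation}\label{eq:close}
(\beta,\gamma)=(A,A_s)(s;\ell)+O(\eta).
\end{equation}

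For small $\eta$, it follows that $|\beta|$ is comparable to $s^{2/3}$ and that
$|\gamma|\le Cs^{-1/3}$, with constants independent of $K$. Consequently
\[
|r|^2\le\frac{Cn}{|b|^3}\le\frac{C'}{(ns)^2},\qquad
|H|\le\frac{|\gamma|}{n|\beta|}+\frac32|r|^2\le\frac{C'}{ns},\qquad k=o(1).
\]
If $K$ is large, this improves \eqref{eq:boot}. So \eqref{eq:boot} holds up to
$s=2$.

The phase $\theta=\pi n/2$ corresponds to $s=\pi/2+o(1)$. At that moment
$\vp v=0$ and $\vp=O(1/n)$, so $(q,p)=(\beta^2/2,\gamma)+o(1)$. Now
\eqref{eq:close} gives \eqref{eq:shil} with an error $O(\eta)+o(1)$, and $\eta$
is arbitrary.

Finally, let the data be real. Then $H>0$ before the phase $\theta_0$, because
the solution is close to $\Gamma$, and $|\vp|<1$ afterwards, by
\eqref{eq:boot}. The statements on the duration and on $\max a$ follow from
$\dot\theta=1+O(\eta)$ and from the comparison with $A$. \qed

\section{The bounce}\label{sec:bounce}

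\subsection{Proof of Proposition~\ref{prop:b0}}
Let $\vp_0$ be the value of the field at the bounce. Put $\eps=1/\vp_0$ and
\[
t=\eps s,\qquad \vp=\vp_0+\psi,\qquad v=\vp_0U,\qquad H=\vp_0h .
\]
With primes denoting $d/ds$, the equations are
\[
\psi'=U,\qquad U'=-\eps(1+\eps\psi)-3hU,\qquad h'=(1+\eps\psi)^2-2U^2-h^2,
\]
and the initial condition is $(\psi,U,h)=(0,u,0)$.

For $\eps=u=0$ the solution is $U=0$, $h=\tanh s$. For $\eps=0$ the point
$(U,h)=(0,1)$ is a hyperbolic sink. It therefore attracts the solutions with
$|u|\le u_0$, exponentially and uniformly, if $u_0$ is small. For these
solutions $F(u)=\psi(+\infty)$ is holomorphic and odd, and
\[
F'(0)=\int_0^\infty\operatorname{sech}^3s\,ds=\frac\pi4 .
\]
We also arrange that $|F|\le1/2$.

Given $\delta>0$, choose a large $s_1$ and then take $\eps$ small. At $s=s_1$
the quantities
\[
x=\frac Uh,\qquad \frac k{\vp^2}=1+\frac{U^2-h^2}{(1+\eps\psi)^2},\qquad
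\psi-F(u)
\]
are smaller than $\delta$ in modulus, and $\ln a=O(\ln|\vp_0|)$.
Proposition~\ref{prop:infl} gives
\[
m=\tfrac92(\vp_0+F(u))^2+O(\delta|\vp_0|+\ln|\vp_0|).
\]
Since $\delta$ is arbitrary, the formula follows. For real data, $h$ is
$C^1$-close to $\tanh$ on $[0,s_1]$ and vanishes at $0$, so it is positive on
$(0,s_1]$. \qed

\subsection{Proof of Proposition~\ref{prop:fold}}
Now $\eps=1/\lambda$ and $R=\eps^2/4$. Use the time $s$ with $dt=\eps\,ds$,
and put
\[
\vp=\lambda+\psi,\qquad U=\psi'=\eps v,\qquad a^2=\tfrac12\eps^2(1+Y).
\]
The equations \eqref{eq:main} become
\begin{align}
Y''&=4Y+(1+Y)\big(8\eps\psi+4\eps^2\psi^2-2U^2\big),\label{eq:Y}\\
\big((1+Y)^{3/2}U\big)'&=-\eps(1+\eps\psi)(1+Y)^{3/2},\label{eq:U}\\
Y'^2&=4Y^2+4(1+Y)^2\big((1+\eps\psi)^2+U^2-1\big).\notag
\end{align}
The value $Y=0$ corresponds to the Einstein static universe. By \eqref{eq:Xu},
at the bounce we have $Y=Y_0=\eps\sqrt L\,X$, $Y'=0$ and $U=U_0=\eps u$. The
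last equation then gives
\begin{equation}\label{eq:psi0}
(1+\eps\psi_0)^2=1-\frac{Y_0^2}{(1+Y_0)^2}-U_0^2,\qquad
\psi_0=-\tfrac12\eps LX^2+O(\Phi^{-1}).
\end{equation}
On $\BB$ we have $a^3v=2^{-3/2}\eps^2(1+Y_0)^{3/2}U_0$. By \eqref{eq:psi0} and
$U_0^2=o(Y_0)$,
\[
\omega|_\BB=2^{-3/2}\eps Y_0(1+o(1))\,dY_0\wedge dU_0 .
\]
This is the stated formula for $\omega$.

\subsubsection*{The scale factor}
We place the bounce at $s_0=\frac12\ln(Y_0/2)=-L/2+O(\ln L)$. We integrate from
$s_0$ vertically to the real axis, and then along that axis to $s=L$. Assume
for the moment that
\begin{equation}\label{eq:boot2}
|\psi|\le\Phi^{-1}L^3,\qquad |U|\le\Phi^{-1}L^2,\qquad
|1+Y|\le2(1+|e^{2s}|).
\end{equation}
Then \eqref{eq:Y} is the equation $Y''=4Y$ with a forcing term of size
$O(\Phi^{-2}L^4(1+|e^{2s}|))$. The unforced solution is
\[
Y_0\cosh2(s-s_0)=e^{2s}+\tfrac14Y_0^2e^{-2s}.
\]
Since $|e^{-2s_0}|\le\Phi$, variation of constants shows that $Y$ and $Y'$
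differ from the unforced solution and its derivative by
$O(\Phi^{-1}L^4|e^{2s}|)$. With $W(s)=(1+e^{2s})^{3/2}$, we get
\begin{equation}\label{eq:W}
(1+Y)^{3/2}=W\big(1+O(\Phi^{-1/2})\big),\qquad
\frac{Y'}{2(1+Y)}\Big|_{s=L}=1+O(\Phi^{-1/2}).
\end{equation}
For real data, \eqref{eq:Y} also shows that $Y''>0$, and so $H>0$ after the
bounce.

\subsubsection*{The field}
Let $s_r$ be the value of $s_0$ for $X=1/2$, so that
$s_0-s_r=\frac12\ln2X$. From \eqref{eq:U} and \eqref{eq:W},
\begin{equation}\label{eq:Usol}
U(s)=\frac{\eps}{W(s)}\Big(u+\tfrac12\ln2X-\int_{s_r}^sW\Big)
+O(\Phi^{-3/2}L).
\end{equation}
Thus $U=O(\Phi^{-1}L)$ and $\psi=O(\Phi^{-1}L^2)$. Together with \eqref{eq:W},
this improves \eqref{eq:boot2}, which therefore holds up to $s=L$.

We now integrate \eqref{eq:Usol}. The part of the integral between $s_0$ and
$s_r$ is $O(\Phi^{-1})$, and $\int_{s_r}^LW^{-1}=L/2+O(\ln L)$. Using
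\eqref{eq:psi0}, we find
\begin{equation}\label{eq:psiL}
\psi(L)=\eps L\Big(\tfrac12(u-X^2)+\tfrac14\ln2X\Big)-\eps\,C(\lambda)
+O(\Phi^{-1}\ln L).
\end{equation}
Here $C(\lambda)=\int_{s_r}^LW(s)^{-1}\int_{s_r}^sW(s')\,ds'\,ds$ is $O(L^2)$
and does not depend on $(X,u)$. At $s=L$, equations \eqref{eq:W} and
\eqref{eq:Usol} also give
\[
x=-\frac\eps3+O(\Phi^{-3/2}L),\qquad k=O(1),\qquad
\ln a=\ln\frac{\eps}{\sqrt2}+L+o(1).
\]

\subsubsection*{Conclusion}
This state lies in the domain of Proposition~\ref{prop:infl}. Hence
\[
m=3\ln a+\tfrac92(\lambda+\psi(L))^2+3\mathcal E+c_* .
\]
The function $\mathcal E$ is holomorphic and $O(L)$ on the set where
$|\vp-\Phi|\le2$ and $|x|+|k/\vp^2|\le\Phi^{-1}$. By Cauchy's inequalities, its
value at our state differs by $o(1)$ from $\mathcal E(\lambda,-\eps/3,0,R)$,
which does not depend on $(X,u)$. Substituting \eqref{eq:psiL} proves the
formula for $m$. \qed

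\section{Renormalization near the fold}\label{sec:ren}

We prove Proposition~\ref{prop:ren}. All limits are taken as $\Phi\to\infty$.

\subsection{The intermediate scale}
The function $\frac92(u-X^2)+\frac94\ln2X$, restricted to $u=0$, has a critical
point at $X=1/2$ with second derivative $-18$. By Proposition~\ref{prop:fold},
for $\lambda=\Phi$ and $u=0$ the function $m$ has a real critical point
$X_*=1/2+o(1)$. Let $n$ be the integer nearest to the value of $e^m$ at that
point. Put
\[
X=X_*+\frac{\xi}{3\sqrt L},\qquad u=\frac{2\upsilon}{9L},\qquad
\lambda=\Phi+\frac{\nu}{9\Phi}.
\]
Taylor's formula and Cauchy's inequalities give
\[
m-\ln n\longrightarrow\nu+\upsilon-\xi^2,
\]
uniformly on bounded subsets of $\C^3$. For the dependence on $\nu$ we used
that $m-\frac92\lambda^2=O(L^2)$ on $|\lambda-\Phi|\le1$.

By \eqref{eq:shil}, on a fixed small polydisc around the origin,
\[
S_n=(q,p)\longrightarrow(Q,P)(\nu+\upsilon-\xi^2).
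\]
By \eqref{eq:area} and Proposition~\ref{prop:fold}, on the same polydisc and
for fixed $\nu$,
\begin{equation}\label{eq:J}
dq\wedge dp=J(1+o(1))\,d\xi\wedge d\upsilon ,
\end{equation}
where $J>0$ depends only on $\Phi$ and tends to zero.

Since $P'(0)\ne0$, we can use $(\xi,p)$ as coordinates on $\BB$. On a smaller
fixed polydisc, $\upsilon$ and $q$ become holomorphic functions
\[
\UU(\xi,p,\nu)\longrightarrow P^{-1}(p)-\nu+\xi^2,\qquad
\QQ(\xi,p,\nu)\longrightarrow Q(P^{-1}(p)).
\]
The limit of $\QQ$ does not depend on $\xi$, but \eqref{eq:J} gives the exact
order of this dependence:
\begin{equation}\label{eq:Qxi}
\partial_\xi\QQ=J(1+o(1))\,\partial_p\UU .
\end{equation}
The reversor is $(\xi,\upsilon)\mapsto(\xi,-\upsilon)$. By
Lemma~\ref{lem:glue}, the return map $(\xi,p)\mapsto(\xi',p')$ is therefore
defined by
\begin{equation}\label{eq:ret}
\QQ(\xi,p,\nu)=\QQ(\xi',-p,\nu),\qquad
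\UU(\xi',p',\nu)+\UU(\xi',-p,\nu)=0 .
\end{equation}

\subsection{The H\'enon limit}
At $p=0$, the system $\UU=\partial_\xi\UU=0$ has a real solution
$(\xi_c,\nu_c)\to(0,0)$, because the limit system has a nondegenerate zero at
the origin. Rescale by
\[
\xi=\xi_c+J\hat\xi,\qquad p=J^2\hat p,\qquad \nu=\nu_c+J^2\hat\nu .
\]
By \eqref{eq:QP}, \eqref{eq:Qxi} and Taylor's formula, uniformly on bounded
complex sets,
\begin{align*}
J^{-2}\,\UU(\xi,p,\nu)&\longrightarrow\tfrac4\pi\hat p-\hat\nu+\hat\xi^2,\\
J^{-2}\big(\QQ(\xi,p,\nu)-\QQ(\xi',-p,\nu)\big)&\longrightarrow
\tfrac4\pi\big(\hat\xi-\hat\xi'+2\hat p\big).
\end{align*}
In the limit, the first equation in \eqref{eq:ret} is linear in $\hat\xi'$ and
the second is linear in $\hat p'$, both with nonzero coefficients. By Hurwitz's
theorem and the implicit function theorem, \eqref{eq:ret} defines a holomorphic
map which converges uniformly on compact sets to
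\[
\hat\xi'=\hat\xi+2\hat p,\qquad
\hat p'=\hat p+\tfrac\pi2\big(\hat\nu-\hat\xi'^{\,2}\big).
\]
In the coordinates $Z=\pi\hat\xi-1$ and $Z'=\pi(\hat\xi+2\hat p)-1$, this is
the map $\mathtt H_c$ with $c=\pi^2\hat\nu-1$. The parameter $\lambda$ is an
affine function of $c$, and $R=1/(4\lambda^2)$. Finally, $m-\ln n\to0$ on the
rescaled domain, so $\max a=(1+o(1))n$ by Proposition~\ref{prop:shil}. \qed

\end{document}
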